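\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Ol}{\mathcal O}\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}\newcommand{\Pc}{\mathcal P}
\newcommand{\R}{\mathcal R}\newcommand{\Sy}{\mathcal S}
\newcommand{\U}{\mathcal U}\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}\newcommand{\Y}{\mathcal Y}
\newcommand{\Zc}{\mathcal Z}\newcommand{\Lc}{\mathcal L}
\newcommand{\Al}{\mathscr A}\newcommand{\Kl}{\mathscr K}
\newcommand{\Ml}{\mathscr M}\newcommand{\Tl}{\mathscr T}
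\newcommand{\tK}{\widetilde{\Kl}}\newcommand{\tM}{\widetilde{\Ml}}
\newcommand{\tT}{\widetilde{\Tl}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lHom}{\mathcal Hom}\newcommand{\lExt}{\mathcal Ext}
\newcommand{\lTor}{\mathcal Tor}\newcommand{\gr}{\mathrm{gr}}

\title{Homology of twisted quiver sheaves with arbitrary relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F06, 16G20, 18G15, 18G40}
\keywords{Quiver bundles, relations, Ext groups, spectral sequences}

\begin{document}

\begin{abstract}
We construct a spectral sequence that computes the Ext modules over a twisted quiver algebra with relations from Ext modules over the structure sheaf. No assumption is made on the ringed space, the twisting sheaves or the relations. For flat twists we determine exactly when the first page reduces to the one found by Bartocci, Bruzzo and Rava; either of their two hypotheses suffices by itself. For locally free algebras that are graded or of finite rank, over a projective Cohen--Macaulay variety, we also determine which higher differentials can be nonzero on quiver bundles. In the standard cases the exact page of degeneration depends only on the dimension of the variety and the global dimension of the fibre algebra.
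\end{abstract}

\maketitle
{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Higgs bundles on curves, holomorphic triples and chains are all twisted representations of a quiver in a category of sheaves \cite{ACGP}. Their extensions and deformations are governed by Ext groups. For a quiver without relations, Gothen and King \cite{GK} placed these groups in a long exact sequence whose other terms are Ext groups of $\Ol_X$-modules, and Mozgovoy \cite{Moz} extended the sequence to more general twists and abelian categories. Other objects, such as Higgs bundles in higher dimension and ADHM sheaves, require relations. For moment map relations, $\Ext^0$ and $\Ext^1$ were computed by Diaconescu \cite{Dia} and by Kim and Lee \cite{KL}.

The most general result we know is due to Bartocci, Bruzzo and Rava \cite[Thm.~5.1]{BBR}. Let $\Tl$ be the path algebra of a finite quiver over a ringed space $(X,\Ol_X)$, twisted by sheaves $\Ml_\alpha$, and let $\Al=\Tl/\Kl$. They assume that the $\Ml_\alpha$ are locally free and that
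\begin{itemize}
\item[(K1)] $\Al^s=\Kl^s/\Kl^{s+1}$ is a locally free $\Ol_X$-module for every $s\ge0$;
\item[(K2)] $\Kl$ is a flat right $\Tl$-module.
\end{itemize}
They obtain a spectral sequence converging to $\Ext_\Al(\V,\W)$, whose first page consists of Ext groups of $\Ol_X$-modules formed from $\Al^s\otimes_\Al\V$ and $\W$. They also point out that it need not degenerate at the second page, although no nonzero higher differential is exhibited. In this paper we remove all three hypotheses and compute the page of degeneration.

Section \ref{prel} introduces the derived tensor powers of $\Kl$. In Section \ref{ss}, Theorem \ref{main}, we use them to construct the spectral sequence for arbitrary $X$, $\Ml_\alpha$ and $\Kl$. For flat twists, Theorem \ref{classical} gives a necessary and sufficient condition for the derived powers to reduce to $\Al^s\otimes_\Al\V$. It shows that (K1) implies (K2), and that (K2) alone gives the conclusion of \cite[Thm.~5.1]{BBR}. With no hypothesis at all that conclusion is false, already on the affine line (Example \ref{fail}). Section \ref{flat} treats flat algebras and hypercohomology.

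In Section \ref{diff} the space $X$ is a projective Cohen--Macaulay variety of dimension $n$, and $\Al$ is locally free and either graded or of finite rank. Theorem \ref{criterion} decides, for each $p$, $q$ and $r\geq2$, whether the differential $d_r^{p,q}$ can be nonzero on quiver bundles. If $\Al$ is a twist, by a linearly reductive group, of an algebra of global dimension $\ell$, the answer is numerical (Theorem \ref{sharp}):
\[
d_r^{p,q}\ne0\ \text{ for some quiver bundles}\quad\Longleftrightarrow\quad r-1\le q\le n\ \text{ and }\ p+r\le\ell .
\]
We also obtain a converse to the degeneration found by Gothen and King (Corollary \ref{converse}). These results do not cover inhomogeneous relations with $\Al$ of infinite rank, and Remark \ref{sl2} shows that they can fail there. Section \ref{adhm} applies them to ADHM sheaves and Higgs bundles.

Several of our tools are classical. Resolutions by powers of an ideal of relations go back to Gruenberg \cite{Gru}; see \cite{BK} for algebras. Over a field, the standard resolution of a dg quiver is applied to quivers with relations in \cite{LM}. For a quiver without arrows, Theorem \ref{main} is a change of rings spectral sequence of the kind studied in \cite{Iye,Bur}. The tower we use is of Adams type, as in \cite{Chr}, and the bundles of Section \ref{diff} are built as syzygies, in the spirit of Horrocks \cite{Hor}.

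\section{Derived tensor powers of the relations}\label{prel}

Fix a finite quiver $Q=(I,E,h,t)$ and a space $X$ with a sheaf of commutative rings $\Ol_X$. Put $\B=\bigoplus_{i\in I}\Ol_Xe_i$, where the $e_i$ are orthogonal idempotents. Given arbitrary $\Ol_X$-modules $\Ml_\alpha$, $\alpha\in E$, we regard $\Ml=\bigoplus_\alpha\Ml_\alpha$ as a $\B$-bimodule with $\Ml_\alpha=e_{h(\alpha)}\Ml_\alpha e_{t(\alpha)}$. Let $\Tl=T_\B\Ml$ be its tensor algebra and $\Tl_+$ the ideal generated by $\Ml$. Let $\Kl\subset\Tl$ be any two-sided ideal, and set $\Al=\Tl/\Kl$ and $\Al^s=\Kl^s/\Kl^{s+1}$.

Modules are left modules unless otherwise stated, $\U_i=e_i\U$, and an unadorned $\otimes$ is taken over $\B$. The word \emph{flat} alone means flat over $\Ol_X$, or equivalently over $\B$. Complexes are graded cohomologically.

Choose flat resolutions $\tM_\alpha\to\Ml_\alpha$, with $\tM_\alpha=\Ml_\alpha$ if $\Ml_\alpha$ is flat. Let $\tT=T_\B\tM$ and $\tK=\ker(\tT\to\Al)$. Then $\tT$ is a dg algebra in degrees $\le0$, with $H^0(\tT)=\Tl$ and $H^0(\tK)=\Kl$. A \emph{dg module} will mean a dg $\tT$-module in degrees $\le0$. When $\Ml$ is flat the tildes can be erased, and a dg module is just a complex of $\Tl$-modules.

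\begin{lemma}\label{res}
\textup{a)} Every dg module $\U$ admits a functorial surjective quasi-isomorphism $F(\U)\to\U$ of dg modules such that, as a graded module, $F(\U)=\tT\otimes\G$ with $\G$ flat.

\textup{b)} Let $\F$ be a dg module which has the form $\tT\otimes\G$ as a graded module, and let $\R$ be a right dg module. Set $\partial(a\otimes m\otimes f)=am\otimes f-a\otimes mf$. Then the sequence
\begin{equation}\label{std}
0\to\R\otimes\tM\otimes\F\xrightarrow{\ \partial\ }\R\otimes\F\to\R\otimes_{\tT}\F\to0
\end{equation}
is exact.
\end{lemma}

\begin{proof}
a) For an $\Ol_X$-module $\N$, let $G(\N)$ be the free $\Ol_X$-module on the sheaf of sets $\N$, modulo the generator given by the zero section. It has free stalks and maps naturally onto $\N$. The functor $G$ preserves zero morphisms, so it can be applied to a complex, degree by degree and vertex by vertex. This gives a functorial epimorphism of dg modules $\tT\otimes G(\U)\to\U$. Repeat the construction with the kernel, and so on, and let $F(\U)$ be the total complex of the resulting resolution. The resolution is a third quadrant double complex, so $F(\U)\to\U$ is a quasi-isomorphism.

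b) The cokernel of $\partial$ is $\R\otimes_{\tT}\F$, because $\tM$ generates $\tT$. Grade $\F=\bigoplus_j\tM^{\otimes j}\otimes\G$ by the length $j$. The first term of $\partial$ preserves $j$, while the second maps the part of length $j$ isomorphically onto the part of length $j+1$. Looking at the component of greatest length of a germ shows that $\partial$ is injective.
\end{proof}

\begin{defin}
For a dg module $\U$ put $\mathbb K(\U)=\tK\otimes_{\tT}F(\U)$. For an $\Al$-module $\V$ and $s\ge0$ put $\V^{(s)}=\mathbb K^s(\V)$, where $\mathbb K^s$ is the $s$-th iterate.
\end{defin}

Both $F(\U)$ and $\tM\otimes F(\U)$ are bounded above complexes of flat modules. Hence \eqref{std}, with $\R=\tK$, shows that $\mathbb K$ preserves quasi-isomorphisms. If $\Ml$ is flat, $F(\U)$ is a resolution by flat $\Tl$-modules, and so
\[
\V^{(s)}=\Kl\Lo_\Tl\cdots\Lo_\Tl\Kl\Lo_\Tl\V\qquad(s\text{ factors }\Kl).
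\]
In general $H^0(\V^{(s)})=\Kl\otimes_\Tl\cdots\otimes_\Tl\Kl\otimes_\Tl\V$, and multiplication gives a natural morphism
\begin{equation}\label{comp}
\V^{(s)}\longrightarrow\Al^s\otimes_\Al\V .
\end{equation}

\section{A spectral sequence}\label{ss}

Below, $\Ext^q(\N,\W)$ stands for $\Hom(\N,\W[q])$ in the derived category when $\N$ is a complex.

\begin{thm}\label{main}
Let $X$, $\Ml$ and $\Kl$ be arbitrary, and let $\V$, $\W$ be $\Al$-modules.
\begin{itemize}
\item[a)] There is a convergent first quadrant spectral sequence $E^{p,q}_r\Rightarrow\Ext^{p+q}_\Al(\V,\W)$, natural in $\V$ and $\W$, with
\begin{equation}\label{E1}
\begin{aligned}
E_1^{2s,q}&=\bigoplus_{i\in I}\Ext^q_{\Ol_X}\bigl(\V^{(s)}_i,\W_i\bigr),\\
E_1^{2s+1,q}&=\bigoplus_{\alpha\in E}\Ext^q_{\Ol_X}\bigl(\Ml_\alpha\Lo_{\Ol_X}\V^{(s)}_{t(\alpha)},\W_{h(\alpha)}\bigr).
\end{aligned}
\end{equation}
\item[b)] The same holds with the sheaves $\lExt$ in place of $\Ext$ throughout.
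\end{itemize}
\end{thm}

Suppose that $\Ml$ is flat. The first page of \cite[Thm.~5.1]{BBR} is \eqref{E1} with $\Al^s\otimes_\Al\V$ in place of $\V^{(s)}$. We call it the \emph{underived page}. The morphisms \eqref{comp} induce maps $c^{p,q}$ from the underived page to \eqref{E1}, in both the global and the local case.

\begin{thm}\label{classical}
Let $\Ml$ be flat. The maps $c^{p,q}$ are isomorphisms for all $\V$, $\W$, $p$, $q$ if and only if
\begin{itemize}
\item[(K0)] $\lTor_j^\Tl(\Kl,\U)=0$ for all $j>0$ and all $\Al$-modules $\U$.
\end{itemize}
Moreover, \textup{(K1)} $\Rightarrow$ $\Al$ is flat $\Rightarrow$ \textup{(K2)} $\Rightarrow$ \textup{(K0)}.
\end{thm}

Both proofs use the following proposition. It allows us to iterate, because it represents $\mathbb K(\U)$ by a complex on which the relations act by zero.

\begin{prop}\label{tri}
Let $\U$ be a complex of $\Al$-modules in degrees $\le0$. There are complexes $\Omega\U$ and $\Phi\U$ of the same kind, and distinguished triangles in $D(\Al)$, all functorial in $\U$,
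\[
\Omega\U\to\Al\Lo\U\to\U\xrightarrow{+1},\qquad
\Phi\U\to\Al\Lo\Ml\Lo\U\to\Omega\U\xrightarrow{+1}.
\]
As a dg module, $\Phi\U$ is naturally quasi-isomorphic to $\mathbb K(\U)$.
\end{prop}

\begin{proof}
Put $\F=F(\U)$, and let $\Lc$ be the acyclic kernel of $\F\to\U$. The complexes $\Al\otimes\F$ and $\Al\otimes\tM\otimes\F$ represent $\Al\Lo\U$ and $\Al\Lo\Ml\Lo\U$. Let $\Omega\U$ be the kernel of the epimorphism $\Al\otimes\F\to\U$. This gives the first triangle.

The epimorphism factors through $\Al\otimes_{\tT}\F=\F/\tK\F$, and the kernel of $\F/\tK\F\to\U$ is the complex of $\Al$-modules $\C=\Lc/\tK\F$. Therefore \eqref{std}, with $\R=\Al$, yields an exact sequence
\begin{equation}\label{second}
0\to\Al\otimes\tM\otimes\F\to\Omega\U\to\C\to0 .
\end{equation}
Since $\Lc$ is acyclic, the cone of $\tK\F\to\Lc$ maps quasi-isomorphically to both $\C$ and $\tK\F[1]$. Since $\F=\tT\otimes\G$ with $\G$ flat, we have $\tK\F=\tK\otimes_{\tT}\F=\mathbb K(\U)$. Thus $\C[-1]$ has no cohomology in positive degrees, and $\Phi\U=\tau_{\le0}(\C[-1])$ is quasi-isomorphic to $\mathbb K(\U)$. Rotating the triangle of \eqref{second} gives the second triangle.
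\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\[
\Sy_{2s}=\Phi^s\V,\qquad \Sy_{2s+1}=\Omega\Sy_{2s},\qquad
\N_{2s}=\Sy_{2s},\qquad \N_{2s+1}=\Ml\Lo\Sy_{2s},
\]
and $\Pc_p=\Al\Lo\N_p$. Since $\mathbb K$ preserves quasi-isomorphisms, induction gives $\Sy_{2s}\simeq\V^{(s)}$. Proposition \ref{tri} provides triangles
\begin{equation}\label{tower}
\Sy_{p+1}\to\Pc_p\to\Sy_p\xrightarrow{\ \theta_p\ }\Sy_{p+1}[1],\qquad p\ge0 .
\end{equation}
Put $D^{p,q}=\Ext^q_\Al(\Sy_p,\W)$ and $E_1^{p,q}=\Ext^q_\Al(\Pc_p,\W)$. For $p<0$ put $D^{p,q}=D^{0,p+q}$ and $E_1^{p,q}=0$. The long exact sequences
\begin{equation}\label{couple}
\cdots\to D^{p,q}\to E_1^{p,q}\xrightarrow{\ \delta\ }D^{p+1,q}\xrightarrow{\ \theta_p^*\ }D^{p,q+1}\to\cdots
\end{equation}
form an exact couple.

All the complexes lie in degrees $\le0$, so $D^{p,q}=E_1^{p,q}=0$ for $p\ge0$ and $q<0$. The couple is therefore bounded. Its spectral sequence converges to $D^{0,p+q}=\Ext_\Al^{p+q}(\V,\W)$, with a finite filtration in each degree \cite[\S5.9]{Wei}. The derived adjunction between extension and restriction of scalars \cite{Stacks} gives $E_1^{p,q}=\Ext^q_\B(\N_p,\W)$. Decomposing along the vertices gives \eqref{E1}. Every step is functorial, so a) is proved.

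For b), restrict \eqref{tower} to the open subsets of $X$ and sheafify \eqref{couple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
Assume (K0). The module $\Tl/\Kl^s$ is an iterated extension of $\Al$-modules, so $\lTor_1^\Tl(\Kl,\Tl/\Kl^s)=0$. Hence multiplication $\Kl\otimes_\Tl\Kl^s\to\Kl^{s+1}$ is an isomorphism for every $s$, and right exactness gives $\Kl\otimes_\Tl\Al^s\simeq\Al^{s+1}$. If \eqref{comp} is a quasi-isomorphism for $s$, then (K0) gives
\[
\V^{(s+1)}\simeq\Kl\otimes_\Tl(\Al^s\otimes_\Al\V)\simeq\Al^{s+1}\otimes_\Al\V .
\]
By induction, all the maps $c^{p,q}$ are isomorphisms.

Suppose that (K0) fails for $\U=\V$. Let $j>0$ be the least integer with $\W=H^{-j}(\V^{(1)})\ne0$. By Proposition \ref{tri}, $\W$ is an $\Al$-module. There is a triangle $\tau_{<0}\V^{(1)}\to\V^{(1)}\to\Al^1\otimes_\Al\V$, and
\[
\Ext^j_\B(\tau_{<0}\V^{(1)},\W)=\End_\B(\W)\ne0 .
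\]
So $c^{2,j}$ and $c^{2,j+1}$ cannot both be isomorphisms. The local case is identical.

Of the three implications, only the middle one needs a proof. Take $\R=\Al$ and $\F=\Tl$ in \eqref{std}, to get
\[
0\to\Al\otimes\Ml\otimes\Tl\to\Al\otimes\Tl\to\Al\to0 .
\]
If $\Al$ is flat, the first two terms are flat right $\Tl$-modules. Hence $\lTor_j^\Tl(\Kl,-)=\lTor^\Tl_{j+1}(\Al,-)=0$ for $j>0$.
\end{proof}

\begin{ex}
Let $X$ be an integral scheme, $\Tl=\Ol_X[x]$ and $\Kl=(f)$, where $f$ is a nonzero polynomial whose coefficients have a common zero. Then $\Al$ is not flat, so (K1) fails. However, $\Kl$ is a free $\Tl$-module, so the spectral sequence with the underived page exists.
\end{ex}

\begin{ex}\label{fail}
Let $X=\operatorname{Spec}\Bbbk[z]$, $\Tl=\Ol_X[x]$ and $\Kl=(z,x)^2$. Let $\V=\W=\Tl/(z,x)$. Then $\Al$-modules are modules over $\Bbbk[z,x]/(z,x)^2$, so $\dim\Ext^3_\Al(\V,\W)=8$. On the other hand, $\Al^s\otimes_\Al\V$ is a sum of $2s+1$ copies of the residue field at the origin. In total degree $3$, the only nonzero terms of the underived page are at $(p,q)=(2,1)$ and $(3,0)$, and each has dimension $3$. Since $6<8$, no spectral sequence of vector spaces with that first page converges to $\Ext_\Al(\V,\W)$.
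\end{ex}

\section{The flat case and hypercohomology}\label{flat}

In this section $\Ml$ and $\Al$ are flat. For an $\Al$-module $\U$, the map $F(\U)\to\U$ remains a quasi-isomorphism after applying $\Al\otimes-$ or $\Al\otimes\Ml\otimes-$, and it commutes with $\partial$. The triangles of Proposition \ref{tri} therefore come from the exact sequence of modules
\[
0\to\Kl\otimes_\Tl\U\to\Al\otimes\Ml\otimes\U\xrightarrow{\ \partial\ }\Al\otimes\U\to\U\to0 .
\]
So we may regard $\Sy_p$, $\N_p$ and $\Pc_p=\Al\otimes\N_p$ as modules. Then $\Pc_\bullet\to\V$ is a resolution with syzygies $\Sy_p$, and $\theta_p\in\Ext^1_\Al(\Sy_p,\Sy_{p+1})$ is the class of
\begin{equation}\label{ses}
0\to\Sy_{p+1}\to\Pc_p\to\Sy_p\to0 .
\end{equation}

For $\V=\Al$ this is a resolution $\Pi_\bullet\to\Al$ by bimodules, with syzygies $\Sigma_p$. By induction, $\Pi_p$ and $\Sigma_p$ are flat right $\Al$-modules. Hence for every $\V$
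\begin{equation}\label{bimod}
\Pc_p=\Pi_p\otimes_\Al\V,\qquad\Sy_p=\Sigma_p\otimes_\Al\V .
\end{equation}

\begin{rem}
Let $\W\to\mathcal I^\bullet$ be an injective resolution over $\Al$. Since $\Pc_{\ge p}$ resolves $\Sy_p$, \eqref{couple} is the exact couple of the double complex $\Hom_\Al(\Pc_\bullet,\mathcal I^\bullet)$ filtered by $p$. The complex denoted $\C^\bullet(\W)$ in \cite{BBR} is isomorphic to $\lHom_\Al(\Pi_\bullet,\W)$: its maps $\gamma$ are the transposes of $\pm\partial$, and its other maps identify $\coker\gamma$ with $\lHom_\Al(\ker\partial,\W)$. So, under the hypotheses of \cite{BBR}, the two spectral sequences agree on all pages.
\end{rem}

Put $\C^\bullet(\V,\W)=\lHom_\Al(\Pc_\bullet,\W)$, so that $\C^p(\V,\W)=\lHom_\B(\N_p,\W)$. The next result is a version of \cite[Cor.~5.7, Thm.~6.1]{BBR} in which nothing is assumed about the powers of $\Kl$.

\begin{cor}\label{hyper}
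Let $X$ be a scheme and let $\Ml$, $\Al$, $\V$, $\W$ be quasi-coherent. Assume that $\Ml$, $\Al$ and $\V$ correspond to projective modules on each affine open set. Then
\[
\lExt^j_\Al(\V,\W)\simeq\mathcal H^j\bigl(\C^\bullet(\V,\W)\bigr),\qquad
\Ext^j_\Al(\V,\W)\simeq\mathbb H^j\bigl(X,\C^\bullet(\V,\W)\bigr).
\]
If $X$ is separated and covered by $n+1$ affine open sets, then $E_1^{p,q}=0$ for $q>n$.
\end{cor}

\begin{proof}
Let $U$ be an affine open set. By induction, the sequences \eqref{ses} split over $\Ol_U$ and $\N_p|_U$ is a direct summand of a free $\Ol_U$-module. Thus $\Ext^q_{\B|_U}(\N_p|_U,\W|_U)$ is a summand of a product of groups $H^q(U,\W_i)$, and it vanishes for $q>0$. It follows that
\[
\C^\bullet(\V,\W)\to\operatorname{Tot}\lHom_\Al(\Pc_\bullet,\mathcal I^\bullet)\simeq\mathbf R\lHom_\Al(\V,\W)
\]
is a quasi-isomorphism, which gives both formulas. The same vanishing shows that $E_1^{p,q}=\Ext^q_\B(\N_p,\W)$ is computed by the alternating \v Cech complex of the affine cover.
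\end{proof}

\section{Higher differentials}\label{diff}

From now on $X$ is a projective Cohen--Macaulay variety of dimension $n$ over an algebraically closed field $\Bbbk$, with a very ample line bundle $\Ol_X(1)$. The $\Ml_\alpha$ are vector bundles, always of finite rank. A \emph{quiver bundle} is an $\Al$-module which is a vector bundle. We assume:
\begin{itemize}
\item[(G)] the arrows have been given integer degrees $\ge0$ for which $\Kl$ is homogeneous and every homogeneous component of $\Al$ is a vector bundle.
\end{itemize}
There are two basic cases. In the first, all arrows have degree $1$. In the second, all arrows have degree $0$, so that $\Al$ has finite rank and every quiver bundle is graded.

We write $d_r^{p,q}\colon E_r^{p,q}\to E_r^{p+r,q-r+1}$ for the differentials of the global spectral sequence, and we consider the Yoneda products
\[
\Theta_{p,r}(\V)=\theta_{p+r-1}\cdots\theta_{p+1}\in\Ext^{r-1}_\Al(\Sy_{p+1},\Sy_{p+r}),\qquad p\ge0,\ r\ge2 .
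\]

\begin{thm}\label{criterion}
Let $\V$ be a graded quiver bundle, and let $p,q\ge0$ and $r\ge2$. There is a quiver bundle $\W$ such that $d_r^{p,q}\ne0$ for the pair $(\V,\W)$ if and only if
\[
r-1\le q\le n\qquad\text{and}\qquad\Theta_{p,r}(\V)\ne0 .
\]
\end{thm}

The condition on $\Theta_{p,r}$ becomes numerical when the family of algebras has a reductive structure group. Let $B=\Bbbk^I$, let $M=\bigoplus_\alpha M_\alpha$ be a sum of finite-dimensional vector spaces, and let $T=T_BM$. Let $J\subset T_+$ be an ideal which is either homogeneous for path length or contains a power of $T_+$, and put $\Lambda=T/J$.

\begin{defin}
The algebra $\Al$ is \emph{of type $\Lambda$} if there are a linearly reductive group $G$, acting linearly on each $M_\alpha$ and preserving $J$, and a principal $G$-bundle on $X$, such that $\Ml_\alpha$ and $\Kl$ are the sheaves associated with $M_\alpha$ and $J$.
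\end{defin}

Such an algebra satisfies (G). The untwisted case corresponds to $G=1$, and twists by line bundles compatible with the relations correspond to tori. Let $\ell\le\infty$ be the global dimension of $\Lambda$. The minimal projective bimodule resolution of $\Lambda$ has terms $\Lambda\otimes_B\Tor_j^\Lambda(B,B)\otimes_B\Lambda$; see \cite{Eil,BK}. Hence $\ell$ is also the projective dimension of $B=T/T_+$ as a $\Lambda$-module, and of $\Lambda$ as a bimodule.

\begin{thm}\label{sharp}
Let $\Al$ be of type $\Lambda$. For all quiver bundles, $E_2^{p,q}=0$ outside the rectangle $0\le p\le\ell$, $0\le q\le n$. Conversely, every differential $d_r^{p,q}$ with $r\ge2$ whose source and target lie in this rectangle is nonzero for some pair of quiver bundles.

Thus, for $r\ge2$, the spectral sequence degenerates at $E_r$ for all pairs of quiver bundles if and only if $r>\min\{n+1,\ell\}$.
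\end{thm}

We need two lemmas on graded modules. We write $\U\langle w\rangle$ for the component of degree $w$ of $\U$, and $\Ext_\gr$ for Ext in the category of graded $\Al$-modules with morphisms of degree $0$.

\begin{lemma}\label{retract}
For a graded module $\W$, the forgetful map $\Ext^s_\gr(\U,\W)\to\Ext^s_\Al(\U,\W)$ has a left inverse which is natural for $\U$ in the derived category of graded modules.
\end{lemma}

\begin{proof}
The forgetful functor is exact and has the exact right adjoint $R$ given by $(R\W)\langle w\rangle=\W$ for all $w$. Hence $\Ext^s_\Al(\U,\W)=\Ext^s_\gr(\U,R\W)$. The unit $\W\to R\W$ is split by the projections $\W\to\W\langle w\rangle$.
\end{proof}

Call a graded module \emph{tame} if its components are vector bundles and vanish for $w\ll0$. If $\U$ is tame, its quotient $\U^{\le w}$ by the components of degree greater than $w$ is a graded quiver bundle. Fix a graded quiver bundle $\V$. By (G) and induction along \eqref{ses}, all the modules $\Sy_j$, $\N_j$ and $\Pc_j$ are tame.

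\begin{lemma}\label{finite}
\textup{a)} Let $\U$ be a graded quiver bundle. Then $\Ext^s_\gr(\Sy_j,\U)$ is finite-dimensional. If $s<n$, then $\Ext^s_\gr(\Sy_j,\U(-m))=0$ for all $m\gg0$.

\textup{b)} If $\U$ is tame, the map $\Ext^s_\gr(\Sy_j,\U)\to\varprojlim_w\Ext^s_\gr(\Sy_j,\U^{\le w})$ is injective.
\end{lemma}

\begin{proof}
By adjunction,
\[
\Ext^s_\gr(\Pc_j,\U)=\prod_w H^s\bigl(X,\lHom_\B(\N_j\langle w\rangle,\U\langle w\rangle)\bigr),
\]
and the product is finite if $\U$ is a quiver bundle. For any vector bundle $\E$ on $X$ one has $H^s(X,\E(-m))=0$ for $s<n$ and $m\gg0$ \cite[Thm.~III.7.6]{Har}. So both statements hold with $\Pc_j$ in place of $\Sy_j$, and the map in b) is then bijective.

Now use induction on $s$, for all $j$ at once, starting from $s<0$. We have the exact sequence
\[
\Ext_\gr^{s-1}(\Pc_j,-)\to\Ext_\gr^{s-1}(\Sy_{j+1},-)\to\Ext_\gr^s(\Sy_j,-)\to\Ext_\gr^s(\Pc_j,-).
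\]
Part a) follows at once. Inverse limits of sequences of finite-dimensional vector spaces are exact, so b) follows from a) and the four lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
In the exact couple \eqref{couple}, let $Z_r\subset E_1^{p,q}$ consist of the elements $\xi$ such that $\delta\xi$ lies in the image of
\[
\Theta_{p,r}^*\colon\Ext_\Al^{q-r+1}(\Sy_{p+r},\W)\to\Ext^q_\Al(\Sy_{p+1},\W).
\]
These are the elements that survive to $E_r$, and $d_r^{p,q}\ne0$ if and only if $Z_{r+1}\ne Z_r$.

If $\Theta_{p,r}=0$, then $Z_r=Z_{r+1}=\ker\delta$. If $q<r-1$, the target of $d_r^{p,q}$ vanishes. If $q>n$, its source vanishes by Corollary \ref{hyper}, since $X$ is covered by $n+1$ affine open sets. So the conditions are necessary.

Assume that they hold. In the first three steps we work in the derived category of graded modules, where $\Theta_{p,r}$ is defined and is also nonzero.

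\smallskip\noindent\emph{Step 1: a nonzero morphism to a complex of bundles.}
By Lemma \ref{finite}~b), we can choose $w$ so that the image $\overline\Theta$ of $\Theta_{p,r}$ in $\Ext_\gr^{r-1}(\Sy_{p+1},\Sy_{p+r}^{\le w})$ is nonzero. Consider the complex of quiver bundles
\[
\Y=\bigl[\Pc^{\le w}_{p+r-1}\to\cdots\to\Pc^{\le w}_p\bigr],
\]
placed in degrees $1-r,\dots,0$. Its cohomology gives a triangle
\[
\Sy^{\le w}_{p+r}[r-1]\xrightarrow{\ \iota\ }\Y\to\Sy_p^{\le w}\xrightarrow{+1}.
\]
Let $\phi$ be the composite $\Sy_{p+1}\to\Pc_p\to\Y$. We claim that
\begin{equation}\label{phi}
\phi=\pm\,\iota\circ\overline\Theta .
\end{equation}
Represent $\Sy_{p+1}$ by its resolution $[\Sy_{p+r}\to\Pc_{p+r-1}\to\cdots\to\Pc_{p+1}]$. Then $\phi$ is the chain map given by $\Pc_{p+1}\to\Pc_p^{\le w}$ in degree $0$. Up to sign, $\iota\circ\overline\Theta$ is the chain map given by $\Sy_{p+r}\to\Pc^{\le w}_{p+r-1}$ in degree $1-r$. The projections $\Pc_a\to\Pc_a^{\le w}$ for $p<a<p+r$, taken with alternating signs, give the required homotopy.

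Since $\Hom(\Sy_{p+1},\Sy_p^{\le w}[-1])=0$, composition with $\iota$ is injective. Hence $\phi\ne0$.

\smallskip\noindent\emph{Step 2: the bundle $\W$.}
By Lemma \ref{finite}~a), there is an $m>0$ such that
\begin{equation}\label{van}
\Ext^s_\gr\bigl(\Sy_j,\Pc_a^{\le w}(-m')\bigr)=0
\end{equation}
whenever $s<n$, $m'\ge m$, $p\le a<p+r$ and $j\in\{p+1,\,p+r+1\}$. Choose a surjection $\Lc=\Ol_X(-m)^{\oplus N}\to\Ol_X$. Let $\E\to\Ol_X$ be its Koszul resolution, with $\E^{-i}=\bigwedge^{i+1}\Lc$ for $i\ge0$.

The complex $\C=\Y\otimes_{\Ol_X}\E$ consists of graded quiver bundles and maps quasi-isomorphically to $\Y$. Its terms are sums of bundles $\Pc_a^{\le w}(-m')$ as in \eqref{van}. Put
\[
\W=\coker(\C^{-q-1}\to\C^{-q}),\qquad\Zc=\bigl[\C^{-q+1}\to\cdots\to\C^0\bigr]\subset\C .
\]
Since $q\ge r-1$, the complex $\C$ is exact in degrees less than $-q$. The same holds for its fibre at any point of $X$, which is quasi-isomorphic to the fibre of $\Y$. Hence $\C/\Zc\simeq\W[q]$, and $\W$ has no higher Tor with any residue field. So $\W$ is a quiver bundle, and we have a triangle
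\[
\Zc\to\Y\xrightarrow{\ u\ }\W[q]\to\Zc[1].
\]
The complex $\Zc$ is an iterated extension of the objects $\C^{-i}[i]$ with $0\le i\le q-1<n$. Therefore \eqref{van} gives
\begin{equation}\label{van2}
\Hom(\Sy_{p+1},\Zc)=0,\qquad\Hom(\Sy_{p+r+1}[r],\Zc[1])=0 .
\end{equation}

\smallskip\noindent\emph{Step 3: a class that survives exactly to $E_r$.}
Let $\xi$ be the composite $\Pc_p\to\Y\to\W[q]$, so that $\delta\xi=u\phi$. By \eqref{phi}, $\delta\xi$ factors through $\Theta_{p,r}$. By Step 1 and the first vanishing in \eqref{van2}, $\delta\xi\ne0$.

Suppose that $\delta\xi=g\circ\Theta_{p,r+1}$ for some $g\colon\Sy_{p+r+1}[r]\to\W[q]$. By the second vanishing in \eqref{van2}, $g$ lifts to a morphism $\Sy_{p+r+1}[r]\to\Y$. This morphism is zero, because its source lies in degree $-r$ and $\Y$ lies in degrees greater than $-r$. Then $\delta\xi=0$, a contradiction.

\smallskip\noindent\emph{Step 4: forgetting the grading.}
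The image of $\xi$ in $E_1^{p,q}$ lies in $Z_r$. If it lay in $Z_{r+1}$, Lemma \ref{retract} would turn the ungraded factorization of $\delta\xi$ through $\Theta_{p,r+1}$ into a graded one. Step 3 excludes this, so $d_r^{p,q}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The vanishing for $q>n$ follows from Corollary \ref{hyper}. For the vanishing when $p>\ell$, assume that $\ell$ is finite. Applied to $\Lambda$ over a point, Section \ref{flat} gives a $G$-equivariant bimodule resolution $\Pi^0_\bullet\to\Lambda$, with syzygies $\Sigma^0_j$. The associated sheaves are $\Pi_j$ and $\Sigma_j$, since the associated sheaf functor is exact and preserves tensor products.

By induction, the $\Sigma_j^0$ are projective right $\Lambda$-modules, so the $\Pi^0_j$ are projective bimodules. Hence for $j\ge\ell$ the map $\Pi^0_j\to\Sigma^0_j$ has a bimodule section $\sigma$. For each $y\in\Sigma^0_j$, the function $g\mapsto g\,\sigma(g^{-1}y)$ on $G$ is regular and takes values in a finite-dimensional space. Applying the invariant integral of $G$ to it produces an equivariant bimodule section. By \eqref{bimod}, the sequences \eqref{ses} then split for all $j\ge\ell$ and all $\V$. So the complex $E_1^{\bullet,q}$ is exact in degrees greater than $\ell$.

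For the converse, let $r-1\le q\le n$ and $p+r\le\ell$, and take $\V=\B=\Tl/\Tl_+$. All the modules in \eqref{ses} are flat. So the fibre $\Pc_\bullet(x)$ at a closed point $x$ is a projective resolution of $B$ over $\Al(x)\simeq\Lambda$. The derived restriction to $x$ sends $\Theta_{p,r}$ to an element of
\[
\Ext^{r-1}_\Lambda\bigl(\Sy_{p+1}(x),\Sy_{p+r}(x)\bigr)\simeq\Ext^1_\Lambda\bigl(\Sy_{p+r-1}(x),\Sy_{p+r}(x)\bigr),
\]
namely, up to sign, the class of the extension $\Pc_{p+r-1}(x)\to\Sy_{p+r-1}(x)$. This extension does not split, because $B$ has projective dimension $\ell\ge p+r$. Thus $\Theta_{p,r}\ne0$, and Theorem \ref{criterion} applies.
\end{proof}

The spectral sequence is additive in both arguments. Replacing them by $\V\oplus\W$, we see that the same differentials occur for the self-extensions of a single quiver bundle. The next result needs no structure group.

\begin{cor}\label{converse}
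Let $n\ge1$ and $\Kl\subset\Tl_+^2$. Assume \textup{(G)}, and assume that $\Kl$ is homogeneous for path length or contains a power of $\Tl_+$. Then the spectral sequence degenerates at $E_2$ for all pairs of quiver bundles if and only if $\Kl=0$.
\end{cor}

\begin{proof}
If $\Kl=0$ there are only two columns. Conversely, suppose that $d_2^{0,1}$ always vanishes. Take $\V=\B$, and let $\Al_+$ be the image of $\Tl_+$. By Theorem \ref{criterion}, $\theta_1=0$, so the sequence
\[
0\to\Sy_2\to\Al\otimes\Ml\to\Al_+\to0
\]
splits. Apply $\B\otimes_\Al-$. The resulting map $\Ml\to\Al_+/\Al_+^2$ is bijective because $\Kl\subset\Tl_+^2$, and hence $\Sy_2=\Al_+\Sy_2$. By the grading, or by the nilpotence of $\Al_+$, this forces $\Sy_2=0$. But $\Sy_2=\Kl\otimes_\Tl\B=\Kl/\Kl\Tl_+$. So $\Kl=\Kl\Tl_+\subset\bigcap_j\Tl_+^j=0$.
\end{proof}

\begin{rem}
The upper bound in Theorem \ref{sharp} can fail without a reductive structure group. Take one loop and a subbundle $\Ml'\subset\Ml$ which is not a direct summand, and let $\Kl$ be generated by $\Ml'$. The fibres of $\Al$ are free algebras, so they have global dimension at most $1$. For $\V=\Ol_X$ with the zero action, $\theta_1$ is the class of $\Al\otimes\Ml\to\Al\otimes(\Ml/\Ml')$. A splitting would induce a splitting of $\Ml\to\Ml/\Ml'$. So $d_2^{0,1}\ne0$ for some $\W$.
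\end{rem}

\begin{rem}\label{sl2}
Condition (G) cannot be omitted from Theorem \ref{criterion}. Let $\Bbbk=\mathbb C$ and $\Al=U(\mathfrak{sl}_2)\otimes_\Bbbk\Ol_X$, presented by three loops, and let $\V=\Ol_X$ with the zero action. The trivial module has projective dimension $3$, so restriction to a point shows that $\Theta_{0,2}(\V)\ne0$.

On a quiver bundle $\W$, the algebra $U(\mathfrak{sl}_2)$ acts through the finite-dimensional algebra $\End_{\Ol_X}(\W)$. Hence $\W$ is a sum of modules $L\otimes_\Bbbk\E$, with $L$ an irreducible representation and $\E$ a vector bundle. For such a summand, the spectral sequence is computed by a double complex whose columns are $\Hom_\Bbbk(N_p,L\otimes_\Bbbk\check C^\bullet(\E))$, where the $N_p$ are vector spaces and the horizontal maps do not involve the \v Cech complex $\check C^\bullet(\E)$. That complex is homotopy equivalent to its cohomology, so $d_r=0$ for all $r\ge2$.
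\end{rem}

\section{An example: ADHM sheaves and Higgs bundles}\label{adhm}

Let $Q$ have one vertex and two loops, let $\Ml_1$ and $\Ml_2$ be line bundles, and let $\Kl$ be generated by the commutators of their sections. The $\Al$-modules are the unframed ADHM sheaves of \cite{Dia} and \cite[\S7]{BBR}. This algebra is of type $\Bbbk[x,y]$, with $G=\mathbb G_m^2$ and $\ell=2$. Likewise, on a smooth variety in characteristic zero, Higgs sheaves are the modules over $\operatorname{Sym}T_X$. That algebra is of type $\Bbbk[x_1,\dots,x_n]$, with $G=GL_n$ and $\ell=n$. Theorem \ref{sharp} gives the following.

\begin{prop}
\textup{a)} For ADHM bundles the spectral sequence degenerates at $E_3$. For each $q$ with $1\le q\le n$, the differential $d_2^{0,q}$ is nonzero for some pair.

\textup{b)} For Higgs bundles on a smooth projective variety of dimension $n\ge2$ in characteristic zero, it degenerates at $E_{n+1}$. Each of $d_2,\dots,d_n$ is nonzero for some pair.
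\end{prop}

\begin{ex}
On a smooth projective curve, an ADHM bundle of rank $4$ already suffices. Averaging over $G$, as in the proof of Theorem \ref{sharp}, shows that $\Pi^0_\bullet$ is equivariantly homotopy equivalent to the Koszul bimodule resolution of $\Bbbk[x,y]$. Take $\V=\Ol_X$ with the zero action. From the second page on, our spectral sequence is then the hypercohomology spectral sequence of
\begin{equation}\label{koszul}
\W\to\W\otimes(\Ml_1^{-1}\oplus\Ml_2^{-1})\to\W\otimes\Ml_1^{-1}\otimes\Ml_2^{-1}.
\end{equation}
Let $0\to\omega_X\xrightarrow{a}\E\xrightarrow{b}\Ol_X\to0$ be the nonsplit extension, and put
\[
\W=\omega_X\oplus(\E\otimes\Ml_2)\oplus(\Ml_1\otimes\Ml_2).
\]
Let $\Ml_2$ map the first summand to the second through $a$, let $\Ml_1$ map the second to the third through $b$, and let all other components be zero. The two actions commute because $ba=0$.

The acyclic complex $\omega_X\to\E\to\Ol_X$ is a direct summand of \eqref{koszul}. It contributes
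\[
\ker\bigl(H^1(\omega_X)\to H^1(\E)\bigr)=\Bbbk\quad\text{to }E_2^{0,1},\qquad
\coker\bigl(H^0(\E)\to H^0(\Ol_X)\bigr)=\Bbbk\quad\text{to }E_2^{2,0}.
\]
Its hypercohomology vanishes, so $d_2^{0,1}$ maps the first line isomorphically onto the second.
\end{ex}

\end{document}
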